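\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ls}{\mathcal{L}_s}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\KTh}{\operatorname{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
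\newcommand{\dv}{\operatorname{div}}
\newcommand{\St}{\operatorname{stab}}
\newcommand{\mC}{\operatorname{mC}^{\T}}
\newcommand{\mCD}{\operatorname{mC}^{\T^2}}
\newcommand{\DL}[1]{\mathcal{T}^{\mathrm{R}}_{#1}}
\newcommand{\DLL}[1]{\mathcal{T}^{\mathrm{L}}_{#1}}
\newcommand{\Tcr}[1]{\mathscr{T}^{\mathrm{R}}_{#1}}
\newcommand{\Tcl}[1]{\mathscr{T}^{\mathrm{L}}_{#1}}

\title[Recursions for twisted motivic Chern classes]{A short proof of the Hecke recursions for twisted motivic Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G/B$ be a generalized flag variety. Koncki and Weber showed that the twisted motivic Chern classes of its Schubert cells are related by Demazure-Lusztig operators with a parameter. We give a short proof which makes no use of the fixed points of a resolution. The right operator splits into two divided differences, and these are the contributions of logarithmic forms of degree $0$ and $1$ on the fibers of a $\PP^1$-bundle. The left recursion and the two recursions for matrix Schubert varieties are three cases of one statement about Borel orbits, which comes down to an identity in the K-theory of the projective line.
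\end{abstract}
\maketitle

\section{Introduction}

A Schubert variety of positive dimension is swept out from a smaller one by a family of projective lines. For this reason characteristic classes of Schubert varieties tend to obey recursions, with one operator for each simple reflection. Such formulas go back to \cite{BGG,Dem,KK} for fundamental classes. They were found in \cite{AMSS,MNS} for motivic Chern classes, in \cite{SZZ,SZZ2} for K-theoretic stable envelopes of special slopes, and in \cite{RW,KRW} for elliptic classes.

Koncki and Weber \cite{KW1} twisted the motivic Chern class of \cite{BSY} by a $\Q$-divisor. Their construction attaches a class $\mC(w,\lambda)\in\KTh_\T(G/B)[y]$ to an element $w$ of the Weyl group and a fractional character $\lambda$. For generic $\lambda$ it is a rescaled stable envelope of slope $\lambda$. In \cite{KW2} they introduced the operators
\begin{align*}
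\DL{s,\lambda}&=\frac{1+y\Ls^{-1}}{1-\Ls}\,s^{\mathrm R}-\frac{(1+y)\,\Ls^{\lceil-\langle\lambda,\alpha_s^\vee\rangle\rceil}}{1-\Ls}\,,\\
\DLL{s,\lambda}&=\frac{1+y\alpha_s^{-1}}{1-\alpha_s^{-1}}\,s^{\mathrm L}-\frac{(1+y)\,\alpha_s^{-\lceil\langle\lambda,\alpha_s^\vee\rangle\rceil}}{1-\alpha_s^{-1}}\,.
\end{align*}
Here $s$ is the reflection in a simple root $\alpha_s$, the symbols $s^{\mathrm R}$ and $s^{\mathrm L}$ stand for its two actions on K-theory, and $\Ls$ is tangent to the fibers of $\pi_s\colon G/B\to G/P_s$. The purpose of this note is to give a simpler proof of their main result, \cite[Section 6.3]{KW2}.

\begin{thm*}[\ref{thm:right}]
If $l(ws)>l(w)$ or $\langle\lambda,\alpha_s^\vee\rangle\notin\Z$, then
$$(-y)^{\frac12(l(w)+1-l(ws))}\mC(ws,s\lambda)=\DL{s,\lambda}\big(\mC(w,\lambda)\big)\,.$$
\end{thm*}

The proof in \cite{KW2} is local. It follows the Euler class, the twisting bundle and the motivic Chern class at every fixed point of a Bott-Samelson variety, and adds up the contributions by the Lefschetz-Riemann-Roch formula. As noted there, the theorem is also a limit of the elliptic recursion of \cite{RW}. We start instead from the splitting
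$$\DL{s,\lambda}=\delta_k+y\,\Ls^{-1}\delta_{k+1}\,,\qquad
\delta_j=\frac{s^{\mathrm R}-\Ls^{j}}{1-\Ls}\,,\qquad k=\lceil-\langle\lambda,\alpha_s^\vee\rangle\rceil\,.$$
One step of the Bott-Samelson construction is a $\PP^1$-bundle with a section $D$. The operator $\delta_1$ is Demazure's push-pull through this bundle, and twisting by $\OO((j-1)D)$ turns it into $\delta_j$. The two summands come from the two terms of $1+y\,\Omega^1_{\rm rel}(\log D)$. This replaces the whole local calculation.

We also prove the two other recursion theorems of \cite{KW2}. The first is stated in \cite[Section 8.1]{KW2}, where the descending case assumes $\langle\lambda,\alpha^\vee\rangle\notin\Z$ for all roots $\alpha$.

\begin{thm*}[\ref{thm:left}]
If $l(sw)>l(w)$ or $\langle w\lambda,\alpha_s^\vee\rangle\notin\Z$, then
$$(-y)^{\frac12(l(w)+1-l(sw))}\mC(sw,\lambda)=\DLL{s,w\lambda}\big(\mC(w,\lambda)\big)\,.$$
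\end{thm*}

The second, \cite[Section 12.2]{KW2}, concerns matrix Schubert varieties. Its notation is explained in Section \ref{s:matrix}.

\begin{thm*}[\ref{thm:matrix}]
For a permutation $w\in S_n$ and any $\lambda\in\Q^n$
\begin{align*}
\Tcl{i,w\lambda}\big(\BB^{-1}\mCD(w,\lambda)\big)&=\BB^{-1}\mCD(s_iw,\lambda)&&\text{if } l(s_iw)>l(w)\,,\\
\Tcr{i,\lambda}\big(\BB^{-1}\mCD(w,\lambda)\big)&=\BB^{-1}\mCD(ws_i,s_i\lambda)&&\text{if } l(ws_i)>l(w)\,.
\end{align*}
\end{thm*}

In \cite{KW2} the left recursion is derived from the right one. The matrix case takes two families of resolutions, the orders of vanishing of minors on test curves, and two more inductions over fixed points. Here all three formulas are instances of Proposition \ref{pro:orbit}, which holds in any smooth $G$-variety. The twisting divisors are divisors of $B$-eigensections, so the only multiplicity to be found is the degree of a line bundle on $\PP^1$.

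Several ideas are borrowed. A global argument by base change was used for $\lambda=0$ by Aluffi, Mihalcea, Sch\"urmann and Su \cite[Theorem 1.1]{AMSS}. Lemma \ref{lem:Kempf} is due to Kempf and plays the same role in \cite{KW2}. Lemma \ref{lem:quad}, and its use in the descending case, come from \cite{KW2}. The fibration over $P_s/B$ in Section \ref{s:left} appears in \cite{RuW,KW2}, and Rudnicki and Weber \cite{RuW} already treat left and right multiplication of matrices on an equal footing in the untwisted case. What we add is the splitting above with Lemma \ref{lem:push}, and the formulation of Proposition \ref{pro:orbit} through eigensections. No result of \cite{KW2} is assumed, and neither is the untwisted recursion.

\tableofcontents

\section{Notations}

We work with quasi-projective varieties over $\C$, acted on by a torus $\T$.

\subsection{Equivariant K-theory}
For a smooth $\T$-variety $X$ let $\KTh_\T(X)$ be the Grothendieck ring of equivariant vector bundles, or equivalently of equivariant coherent sheaves. A sheaf and its class are denoted by the same symbol. Characters are written multiplicatively when they occur as elements of $\KTh_\T(pt)$. The class $\Lambda_yE=\sum_jy^j\Lambda^jE$ of a vector bundle is multiplicative in short exact sequences.

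For an invariant divisor $D$ we linearize $\OO(D)$ as a subsheaf of the rational functions. If $i\colon D\to X$ is a smooth invariant hypersurface, then $i^*\OO(D)$ is its normal bundle and
\begin{equation}\label{eq:div}
\xi-\xi\cdot\OO(-D)=\xi\cdot\OO_D=i_*i^*\xi\qquad\text{for }\xi\in\KTh_\T(X)\,.
\end{equation}

\subsection{Generalized flag varieties}
Let $\T\subset B\subset G$ be a maximal torus and a Borel subgroup of a simply connected semisimple group.
\begin{itemize}
\item $W$ is the Weyl group, $l$ is the length function, and $\dot w\in G$ is a lift of $w\in W$. The Schubert cell $X_w^\circ=BwB/B$ is an affine space, with closure $X_w$.
\item A fractional character is an element of $\Hom(\T,\C^*)\otimes\Q$. Integral characters $\nu$ are extended to $B$, and $\LL(\nu)=G\times_B\C_{-\nu}$.
\item For a simple reflection $s$ we have $P_s=B\sqcup BsB$. The projection $\pi_s\colon G/B\to G/P_s$ is a $\PP^1$-bundle with relative tangent bundle $\Ls=\LL(\alpha_s)$. The bundle $\LL(\nu)$ has degree $\langle\nu,\alpha_s^\vee\rangle$ on its fibers.
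\item A class $\xi\in\KTh_\T(G/B)$ is determined by its restrictions to $(G/B)^\T=W$. The two actions of $s$ are given by $(s^{\mathrm R}\xi)_{|\sigma}=\xi_{|\sigma s}$ and $(s^{\mathrm L}\xi)_{|\sigma}=s(\xi_{|s\sigma})$.
\end{itemize}
Two classical facts will be needed. First, multiplication induces an isomorphism
\begin{equation}\label{eq:Bruhat}
BuB\times_BBvB\simeq BuvB\qquad\text{if }l(uv)=l(u)+l(v)\,.
\end{equation}
Second, the right action is related to $\pi_s$ by Demazure's formula \cite{Dem,KK}
\begin{equation}\label{eq:Dem}
(1-\Ls)\cdot\pi_s^*\pi_{s*}\xi=s^{\mathrm R}\xi-\Ls\cdot\xi\,.
\end{equation}

\section{Twisted motivic Chern class}

We recall the definition from \cite{KW1}, written in terms of logarithmic forms.

\subsection{The definition}
Let $M$ be a smooth $\T$-variety and $U\subset M$ a smooth, irreducible, locally closed invariant subvariety. A \emph{resolution} of $U$ is a proper equivariant map $p\colon Z\to M$ from a smooth irreducible variety, together with a simple normal crossing (SNC) divisor $\partial Z$, such that $p$ maps $Z^\circ=Z\setminus\partial Z$ isomorphically onto $U$. Then $p(Z)=\overline U$. Also $Z^\circ=p^{-1}(U)$, since $Z^\circ$ is dense in $p^{-1}(U)$ and is closed there as the image of a section.

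For a $\Q$-divisor $\Gamma$ supported in $\partial Z$ put
\begin{equation}\label{eq:c}
c(Z,\Gamma)=\OO\big(\lceil\Gamma\rceil-\partial Z\big)\cdot\Lambda_y\Omega^1_Z(\log\partial Z)\in\KTh_\T(Z)[y]\,,
\end{equation}
where $\lceil\Gamma\rceil$ is obtained by rounding up each coefficient.

\begin{df}[{\cite[Definition 2.2]{KW1}}]
Let $\Delta$ be an invariant $\Q$-Cartier divisor on $\overline U$ supported in $\overline U\setminus U$. The twisted motivic Chern class, pushed forward to $M$, is
$$\mC(U;\Delta)=p_*\,c(Z,p^*\Delta)\in\KTh_\T(M)[y]\,.$$
\end{df}

All resolutions give the same class, \cite[Corollary 4.6]{KW1}. In \cite{KW1,KW2} the class \eqref{eq:c} is written as $\OO(\lceil\Gamma\rceil)\cdot\mC(Z^\circ\subset Z)$. The two expressions agree by the standard formula
$$\mC(Z^\circ\subset Z)=\OO(-\partial Z)\cdot\Lambda_y\Omega^1_Z(\log\partial Z)$$
for the untwisted class of the complement of an SNC divisor, see \cite[Section 1.2]{KW1}.

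\subsection{Schubert cells}
Sections of $\LL(\nu)$ are functions $\phi$ on $G$ satisfying $\phi(gb)=\nu(b)\phi(g)$. The function
\begin{equation}\label{eq:phi}
\phi_{w,\nu}(b_1\dot wb_2)=(w\nu)(b_1)\,\nu(b_2)\,,\qquad b_1,b_2\in B\,,
\end{equation}
is well defined on $BwB$, because $(w\nu)(b)=\nu(\dot w^{-1}b\dot w)$ for $b\in B\cap\dot wB\dot w^{-1}$. It is a nowhere vanishing section of $\LL(\nu)$ over $X_w^\circ$. Let $\Delta_{w,\nu}$ be its divisor on $X_w$. This divisor is additive in $\nu$, so $\Delta_{w,\lambda}$ is defined by linearity for every fractional character $\lambda$. It represents $\LL(\lambda)_{|X_w}$ and is supported outside the cell, which is how it is characterized in \cite{KW1,KW2}. We set
$$\mC(w,\lambda)=\mC(X_w^\circ;\Delta_{w,\lambda})\in\KTh_\T(G/B)[y]\,.$$

\section{Twisted Demazure-Lusztig operators}

All the operators in this note have a common shape. Consider a commutative $\Z[y]$-algebra with an involution $s$ and a unit $L$, such that $s(L)=L^{-1}$ and $1-L$ is not a zero divisor. After inverting $1-L$ define, for $k\in\Z$,
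$$\delta_k(\xi)=\frac{s(\xi)-L^k\xi}{1-L}\,,\qquad
T^\pm_k(\xi)=\frac{(1+yL^{\pm1})\,s(\xi)-(1+y)L^k\xi}{1-L}\,.$$
Directly from these formulas
\begin{equation}\label{eq:split}
\delta_{k+1}-\delta_k=L^k\,,\qquad T_k^-=\delta_k+yL^{-1}\delta_{k+1}\,.
\end{equation}
The operators of the introduction are
\begin{align*}
\DL{s,\lambda}&=T^-_{\lceil-\langle\lambda,\alpha_s^\vee\rangle\rceil}&&\text{for the pair }(s^{\mathrm R},\Ls)\,,\\
\DLL{s,\lambda}&=T^+_{\lceil\langle\lambda,\alpha_s^\vee\rangle\rceil}&&\text{for the pair }(s^{\mathrm L},\alpha_s^{-1})\,.
\end{align*}

\begin{lemma}[{cf.~\cite[Section 6.2]{KW2}}]\label{lem:quad}
For $a\in\Q\setminus\Z$ we have $T^\pm_{\lceil a\rceil}\circ T^\pm_{\lceil-a\rceil}=-y$.
\end{lemma}

\begin{proof}
Let $k=\lceil a\rceil$, so that $\lceil-a\rceil=1-k$. Write $T_k^\pm=As+C_k$ with $A=\frac{1+yL^{\pm1}}{1-L}$ and $C_k=-\frac{(1+y)L^k}{1-L}$. Since $s(C_{1-k})=-C_k$, the terms with $s$ in the composition cancel. What remains is
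\[
A\,s(A)+C_kC_{1-k}=\frac{(1+yL)(1+yL^{-1})-(1+y)^2}{(1-L)(1-L^{-1})}=-y\,.\qedhere
\]
\end{proof}

\section{Bott-Samelson recursion}

This section contains the proof of the main theorem. The operators $\delta_j$ and $T_k^-$ refer here to the pair $(s^{\mathrm R},\Ls)$.

\begin{thm}\label{thm:right}
Let $w\in W$, let $s$ be a simple reflection and $\lambda$ a fractional character. If $l(ws)>l(w)$ or $\langle\lambda,\alpha_s^\vee\rangle\notin\Z$, then
$$(-y)^{\frac12(l(w)+1-l(ws))}\mC(ws,s\lambda)=\DL{s,\lambda}\big(\mC(w,\lambda)\big)\,.$$
\end{thm}

Put $a=-\langle\lambda,\alpha_s^\vee\rangle$, so that $s\lambda=\lambda+a\alpha_s$. Assume first that $l(ws)>l(w)$. Take a resolution $p\colon Z\to G/B$ of $X_w^\circ$ and form the fiber square
$$\xymatrix{
Z'\ar[rr]^-{p'}\ar[d]_{\rho}&&G/B\ar[d]^{\pi_s}\\
Z\ar[rr]^-{\pi_s\circ p}&&G/P_s\,.
}$$
The $\PP^1$-bundle $\rho$ has relative tangent bundle $p'^*\Ls$ and the section $i(z)=(z,p(z))$. Thus, for $D=i(Z)$,
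$$\rho\circ i=\id\,,\qquad p'\circ i=p\,,\qquad i^*\OO(D)=p^*\Ls\,.$$
The divisor $\partial Z'=\rho^*\partial Z+D$ is SNC and its complement is $(BwB\times_BBsB)/B$. By \eqref{eq:Bruhat} the map $p'$ is a resolution of $X_{ws}^\circ$. Iterating this step from a point produces the Bott-Samelson resolutions.

\begin{lemma}[{Kempf \cite[Section 2, Lemma 3]{Kempf}}]\label{lem:Kempf}
There is an equality of $\Q$-divisors
$$p'^*\Delta_{ws,s\lambda}=\rho^*p^*\Delta_{w,\lambda}+aD\,.$$
\end{lemma}

\begin{proof}
Both sides are linear in $\lambda$, so let $\lambda$ be integral. The bundle $p'^*\LL(s\lambda)\otimes\OO(-aD)$ has degree zero on the fibers of $\rho$. Hence it is the pull-back of its restriction to the section, which is $p^*\LL(s\lambda-a\alpha_s)=p^*\LL(\lambda)$. So the two sides differ by the divisor of a rational function. This function is a unit on the affine space $Z'^\circ$, and therefore it is constant.
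\end{proof}

\begin{lemma}\label{lem:push}
For $\xi\in\KTh_\T(Z)[y]$ and $j\in\Z$
$$p'_*\big(\rho^*\xi\cdot\OO((j-1)D)\big)=\delta_j(p_*\xi)\,.$$
\end{lemma}

\begin{proof}
For $j=1$ this is the flat base change $p'_*\rho^*=\pi_s^*\pi_{s*}p_*$ combined with \eqref{eq:Dem}. When any $j\in\Z$ is replaced by $j+1$, the left side increases, by \eqref{eq:div}, by
$$p'_*i_*i^*\big(\rho^*\xi\cdot\OO(jD)\big)=p_*\big(\xi\cdot p^*\Ls^j\big)=\Ls^j\cdot p_*\xi\,.$$
By \eqref{eq:split} so does the right side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:right}]
Suppose $l(ws)>l(w)$. Let $k=\lceil a\rceil$, $\Gamma=p^*\Delta_{w,\lambda}$ and $\Gamma'=p'^*\Delta_{ws,s\lambda}$. The components of $\partial Z$ pull back to distinct prime divisors other than $D$, so Lemma \ref{lem:Kempf} gives
$$\lceil\Gamma'\rceil-\partial Z'=\rho^*\big(\lceil\Gamma\rceil-\partial Z\big)+(k-1)D\,.$$
We also have the exact sequence
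$$0\to\rho^*\Omega^1_Z(\log\partial Z)\to\Omega^1_{Z'}(\log\partial Z')\to p'^*\Ls^{-1}\otimes\OO(D)\to0\,,$$
whose last term is generated near $D=\{u=0\}$ by the relative form $du/u$. Inserting both into \eqref{eq:c} we get
$$c(Z',\Gamma')=\rho^*c(Z,\Gamma)\cdot\Big(\OO((k-1)D)+y\,p'^*\Ls^{-1}\cdot\OO(kD)\Big)\,.$$
Now apply $p'_*$. By Lemma \ref{lem:push}, the projection formula and \eqref{eq:split},
$$\mC(ws,s\lambda)=\big(\delta_k+y\Ls^{-1}\delta_{k+1}\big)\mC(w,\lambda)=T_k^-\mC(w,\lambda)\,,$$
as claimed.

If $l(ws)<l(w)$ and $a\notin\Z$, the case just proved, applied to $(ws,s\lambda)$, says that $\mC(w,\lambda)=T^-_{\lceil-a\rceil}\mC(ws,s\lambda)$. We apply $T^-_{\lceil a\rceil}$ and use Lemma \ref{lem:quad}.
\end{proof}

\section{Left induction}\label{s:left}

The left recursion does not depend on special features of $G/B$. We prove it for Borel orbits in an arbitrary ambient space, so that it covers matrices as well.

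\subsection{Borel orbits}
In this subsection $G$ may be any connected reductive group. Let $M$ be a smooth $G$-variety with a $G$-equivariant line bundle $\NN$. Translation by $\dot s$ defines an involution $s^{\mathrm L}$ of $\KTh_\T(M)$, which acts on the scalars $\KTh_\T(pt)$ by $s$. For $M=G/B$ this is the left action considered above.

An \emph{eigensection of weight} $\mu\in\Hom(\T,\C^*)$ on a $B$-orbit $U\subset M$ is a nonzero section $f$ of $\NN_{|U}$ such that
$$f(bx)=\mu(b)\cdot bf(x)\qquad\text{for }b\in B,\ x\in U\,.$$
It vanishes nowhere and is determined by $\mu$ up to a scalar. As a rational section over $\overline U$ it has a Cartier divisor $\dv f$, supported in $\overline U\setminus U$.

\begin{pro}\label{pro:orbit}
Let $U,U'\subset M$ be $B$-orbits such that the action induces an isomorphism $BsB\times_BU\simeq U'$. Let $f$ and $f'$ be eigensections on $U$ and $U'$ of weights $\mu$ and $s\mu$. If $U$ has a $B$-equivariant resolution, then so does $U'$, and for $r\in\Q$
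$$(1-L)\mC(U';r\dv f')=\big((1+yL)\,s^{\mathrm L}-(1+y)L^k\big)\mC(U;r\dv f)\,,$$
where $L=\alpha_s^{-1}$ and $k=\lceil r\langle\mu,\alpha_s^\vee\rangle\rceil$.
\end{pro}

\begin{proof}
Let $p\colon Z\to M$ be a $B$-equivariant resolution of $U$. Put $Z'=P_s\times_BZ$ and consider
$$p'\colon Z'\to M\,,\quad[g,z]\mapsto g\,p(z)\,,\qquad\qquad\varpi\colon Z'\to P_s/B\simeq\PP^1\,.$$
Let $D\simeq Z$ and $F=\dot sD$ be the fibers of $\varpi$ over $0=[\id]$ and $\infty=[\dot s]$. If $E$ is a $B$-invariant divisor or a $B$-equivariant class on $Z$, we write $\widetilde E$ for $P_s\times_BE$. The divisor $\partial Z'=\widetilde{\partial Z}+D$ is SNC with complement $BsB\times_BZ^\circ$, and $p'$ is proper. So $p'$ is a $B$-equivariant resolution of $U'$.

We first compare the divisors. The function $\phi=\phi_{s,\mu}$ of \eqref{eq:phi} is a rational section of a line bundle of degree $\langle\mu,\alpha_s^\vee\rangle$ on $P_s/B$. It has no zeros or poles away from $0$, so its order at $0$ is $\langle\mu,\alpha_s^\vee\rangle$. The rule
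$$gx\mapsto\phi(g)\cdot gf(x)\,,\qquad g\in BsB,\ x\in U\,,$$
is unchanged when $(g,x)$ is replaced by $(gb,b^{-1}x)$. It defines an eigensection of weight $s\mu$ on $U'$, which we may take to be $f'$. Hence the pull-back of $f'$ to $P_s\times Z$ is the product of $\phi$ and $p^*f$, and
$$p'^*\dv f'=\widetilde{p^*\dv f}+\langle\mu,\alpha_s^\vee\rangle D\,.$$

Set $c=c(Z,r\,p^*\dv f)$ and $c'=c(Z',r\,p'^*\dv f')$. The last formula and the exact sequence
$$0\to\varpi^*\Omega^1_{\PP^1}(\log\{0\})\to\Omega^1_{Z'}(\log\partial Z')\to P_s\times_B\Omega^1_Z(\log\partial Z)\to0$$
show that
$$c'=\widetilde c\cdot\varpi^*\gamma\,,\qquad\text{where}\quad\gamma=\OO\big((k-1)\{0\}\big)\cdot\big(1+y\,\Omega^1_{\PP^1}(\log\{0\})\big)\,.$$
In $\KTh_\T(\PP^1)[y]$ we have
\begin{equation}\label{eq:P1}
(1-L)\,\gamma=(1+yL)\,\OO_{\{\infty\}}-(1+y)L^k\,\OO_{\{0\}}\,.
\end{equation}
Indeed, the tangent characters at $0$ and $\infty$ are $L$ and $L^{-1}$, so both sides restrict to $(1-L)(1+y)L^{k-1}$ at $0$ and to $(1-L)(1+yL)$ at $\infty$.

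Pull \eqref{eq:P1} back to $Z'$, multiply by $\widetilde c$ and apply $p'_*$. By \eqref{eq:div} we have $p'_*(\widetilde c\cdot\OO_D)=p_*c$. Since $p'$ and $\widetilde c$ are $P_s$-equivariant, translation by $\dot s$ turns this into $p'_*(\widetilde c\cdot\OO_F)=s^{\mathrm L}p_*c$. The proposition follows.
\end{proof}

\subsection{Recursive formula for Schubert cells}

\begin{thm}\label{thm:left}
Let $w\in W$, let $s$ be a simple reflection and $\lambda$ a fractional character. If $l(sw)>l(w)$ or $\langle w\lambda,\alpha_s^\vee\rangle\notin\Z$, then
$$(-y)^{\frac12(l(w)+1-l(sw))}\mC(sw,\lambda)=\DLL{s,w\lambda}\big(\mC(w,\lambda)\big)\,.$$
\end{thm}

\begin{proof}
Write $\lambda=r\nu$ with $\nu$ integral and $r\in\Q$. Take $M=G/B$ and $\NN=\LL(\nu)$. Then $\phi_{w,\nu}$ is an eigensection of weight $w\nu$ on $X_w^\circ$, and $\Delta_{w,\lambda}=r\dv\phi_{w,\nu}$. For $l(sw)>l(w)$ the claim is Proposition \ref{pro:orbit}, which applies by \eqref{eq:Bruhat}. The required resolutions exist by induction, starting from the point $X^\circ_{\id}$. For $l(sw)<l(w)$ we apply the ascending case to $sw$ and use Lemma \ref{lem:quad} with $a=\langle w\lambda,\alpha_s^\vee\rangle$.
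\end{proof}

\begin{rem}
Suppose $\langle\lambda,\alpha^\vee\rangle\notin\Z$ for all roots $\alpha$, and substitute $y=-q$. By \cite[Theorem 7.1 and Remark 6.4]{KW1} the class $q^{-l(w)/2}\mC(w,\lambda)$ is the stable envelope $\St^\lambda(w)$ for the positive chamber and the tangent polarization. Theorems \ref{thm:right} and \ref{thm:left} then become the formulas
$$q^{1/2}\St^{s\lambda}(ws)=\DL{s,\lambda}\St^\lambda(w)\,,\qquad q^{1/2}\St^{\lambda}(sw)=\DLL{s,w\lambda}\St^\lambda(w)$$
of \cite{KW2}.
\end{rem}

\section{Matrix Schubert varieties}\label{s:matrix}

Finally we apply Proposition \ref{pro:orbit} to the group $\GL_n\times\GL_n$. Each of its two factors yields one recursion.

\subsection{Classes and operators}
Let $\T\subset B\subset\GL_n$ be the diagonal and the upper-triangular matrices. The group $\GL_n\times\GL_n$ acts on $M=\End(\C^n)$ by $(g_1,g_2)\cdot A=g_1Ag_2^{-1}$, and
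$$\KTh_{\T^2}(M)=\Z[t_1^{\pm1},\dots,t_n^{\pm1},x_1^{\pm1},\dots,x_n^{\pm1}]\,.$$
The simple roots for $B\times B$ are $t_i/t_{i+1}$ and $x_i/x_{i+1}$. The corresponding reflections act by the transpositions of variables $s_i^t$ and $s_i^x$.

We identify $w\in S_n$ with the matrix sending $e_j$ to $e_{w(j)}$, so that $(w\lambda)_j=\lambda_{w^{-1}(j)}$ for $\lambda\in\Q^n$, as in \cite[Section 13]{KW2}. Let $m_j$ be the leading principal minor of size $j$ and put $\lambda_{n+1}=0$. The matrix Schubert variety $\XX_w=\overline{BwB}\subset M$ carries the divisor
$$D_{w,\lambda}=\sum_{j=1}^n(\lambda_j-\lambda_{j+1})\dv m_j(w^{-1}A)\,.$$
Following \cite{KW2}, set
$$\mCD(w,\lambda)=\mCD(BwB;D_{w,\lambda})\,,\qquad\BB=(1+y)^n\prod_{i<j}\Big(1+y\frac{x_j}{x_i}\Big)\,,$$
and define operators on rational functions by
\begin{align*}
\Tcl{i,\lambda}&=T^+_{\lceil\lambda_i-\lambda_{i+1}\rceil}&&\text{for the pair }(s_i^t,\,t_{i+1}/t_i)\,,\\
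\Tcr{i,\lambda}&=T^-_{\lceil\lambda_{i+1}-\lambda_i\rceil}&&\text{for the pair }(s_i^x,\,x_{i+1}/x_i)\,.
\end{align*}

\subsection{The two recursions}

\begin{thm}\label{thm:matrix}
For $w\in S_n$, $\lambda\in\Q^n$ and $s_i=(i,i+1)$
\begin{align*}
\Tcl{i,w\lambda}\big(\BB^{-1}\mCD(w,\lambda)\big)&=\BB^{-1}\mCD(s_iw,\lambda)&&\text{if } l(s_iw)>l(w)\,,\\
\Tcr{i,\lambda}\big(\BB^{-1}\mCD(w,\lambda)\big)&=\BB^{-1}\mCD(ws_i,s_i\lambda)&&\text{if } l(ws_i)>l(w)\,.
\end{align*}
\end{thm}

\begin{proof}
Write $\lambda=r\nu$ with $\nu\in\Z^n$ and $r\in\Q$. Then $D_{w,\lambda}=r\dv f_{w,\nu}$, where
$$f_{w,\nu}(A)=\prod_{j=1}^nm_j(w^{-1}A)^{\nu_j-\nu_{j+1}}\,.$$
For $b,b'\in B$ we have
$$m_j(w^{-1}bwb')=m_j(w^{-1}bw)\,m_j(b')=\prod_{h\le j}b_{w(h)w(h)}\,b'_{hh}\,,$$
because $m_j(w^{-1}bw)$ is a principal minor of the triangular matrix $b$. Thus $f_{w,\nu}$ is an eigensection of the trivial bundle on the orbit $BwB$, of weight $(w\nu,-\nu)$.

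The reflection $(s_i,1)$ sends this weight to the weight of $f_{s_iw,\nu}$, and $(1,s_i)$ sends it to the weight of $f_{ws_i,s_i\nu}$. By \eqref{eq:Bruhat}, Proposition \ref{pro:orbit} applies whenever the length increases. Equivariant resolutions exist by induction, starting from the vector space $\XX_{\id}=\overline B$ with the SNC boundary $\prod_hA_{hh}=0$. In the two cases of the theorem we obtain respectively
$$\mCD(s_iw,\lambda)=\Tcl{i,w\lambda}\mCD(w,\lambda)\,,\qquad
\mCD(ws_i,s_i\lambda)=T^+_{k}\mCD(w,\lambda)\,,$$
where $k=\lceil\lambda_{i+1}-\lambda_i\rceil$ and $T_k^+$ is formed with $s_i^x$ and $L=x_{i+1}/x_i$.

It remains to divide by $\BB$. The first operator commutes with $\BB^{-1}$, since $\BB$ does not involve the $t$-variables. For the second we have $s_i^x(\BB)/\BB=(1+yL^{-1})/(1+yL)$, and hence
\[
\BB^{-1}\,T_k^+(\xi)=T_k^-(\BB^{-1}\xi)=\Tcr{i,\lambda}(\BB^{-1}\xi)\,.\qedhere
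\]
\end{proof}

\end{document}
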